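# Refined topological recursion in every degree for non-orientable generalised Kontsevich graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count generalised Kontsevich graphs on all closed surfaces, with a parameter $b$ measuring non-orientability. For every polynomial potential, we prove that their generating series are symmetric rational differentials computed by an explicit refined topological recursion. The spectral curve may have any degree and ramification of any order. The case $b=0$ gives the theorem of Belliard, Charbonnier, Eynard and Garcia-Failde.

## 1. Introduction

The main theorem of [BCEG] says that ciliated generalised Kontsevich graphs are counted by the topological recursion of [CEO, EO]. The potential is a generic polynomial of degree $r+1$, the surfaces are orientable, and the function $x$ on the spectral curve has degree $r$.

**Previous results.** The orientable theory has since been extended to degenerate curves [CCGG, BBCKS, ABDKS2] and related to $x$–$y$ duality [ABDKS1]. Without internal faces, certain non-polynomial potentials are treated in [GJYZ].

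For non-orientable surfaces there is the *refined* topological recursion, proposed in [CE] and constructed in [KO, Os] for curves on which $x$ has **degree two**. It counts maps and certain $b$-Hurwitz numbers [CDO]. It also counts metric Möbius graphs [CGGO], which correspond to the cubic potential without internal faces. Chidambaram, Dołęga and Osuga [CDO] point out that the recursion has yet to be defined in degree greater than two, and the recent account [FO] has the same restriction. The recursion of [BEMP] for the $\beta$ two-matrix model concerns a different regime, in which the spectral curve is a differential equation.

**What is new.** We define a refined recursion on the curves of [BCEG] for every $r\ge2$, allowing ramification of any order. We prove that it is well defined and symmetric, and that it counts generalised Kontsevich graphs with internal faces on all surfaces, for every $b$ (Theorem 1). To my knowledge, neither the recursion nor the enumeration was known for any $r\ge3$ and $b\ne0$. We make no claim about spectral curves outside this family.

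**Method and credit.** When $b\neq0$, the correlators have poles where two arguments lie in the same fibre of $x$. The usual loop equations, which evaluate a correlator on several sheets at once, then lose their meaning. Our main step replaces them by a local factorisation, proved by Weierstrass division for Dunkl operators (Section 5).

Square vertices and the telescoping argument come from [BCEG]. The $b$-weight is a variant of those in [LC, CD]. Auxiliary polynomials in loop equations go back to [CEO, BE], and residues at conjugate points appear in [KO]. Dunkl operators in infinitely many variables appear in [NS, SV], and in $\beta$-deformed Ward identities in [MOP]. The only substantial external input to Theorem 1 is Dunkl's commutativity theorem.

## 2. The theorem

Fix $b\in\mathbb C$ and any polynomial $X=V'$ of degree $r\ge2$. Let $\mathcal C$ be the set of zeros of $X'$. Fix $\lambda=\{\lambda_1,\dots,\lambda_N\}$, with $N\geq0$, such that

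> **(H)** the numbers $X(\lambda_j)$ are distinct and are not critical values of $X$.

We write $f[a_0,\dots,a_d]$ for divided differences, and $\partial_{X(z)}=X'(z)^{-1}\partial_z$.

### 2.1. Maps

A *map* is a connected graph cellularly embedded in a closed surface, orientable or not. The Euler characteristic of the surface is $2-2g$, with $g\in\frac12\mathbb Z_{\ge0}$. We view maps as ribbon graphs whose ribbons may be twisted.

An *$n$-ciliated map* has $n$ numbered univalent white vertices lying in distinct faces. Their edges are the *cilia*. All other vertices are black, of degree at least 3. The surface is locally oriented at the first white vertex.

The face containing the $i$th cilium has label $z_i$. The other faces are *internal* and have labels in $\lambda$. As in [BCEG], the weight $w(G)$ is the product of:

- $1/X[a,a']$ for each edge whose sides have labels $a,a'$;
- $-X[a_1,\dots,a_d]$ for each black vertex whose corners have labels $a_1,\dots,a_d$;
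- $t_j$ for each internal face labelled $\lambda_j$.

A *square map* has one locally oriented square vertex of degree $d\ge0$, and all its other vertices are black of degree at least 3. A mark cuts one corner of the square vertex in two, giving corners $c_0,\dots,c_d$ in order from the mark. For $d=0$ the map is a point on the sphere, with one corner. The face containing the mark is the *root face*. Replacing the cilium by a mark identifies 1-ciliated maps with square maps having $d\ge2$.

Define $\rho(G)$ recursively, using this identification. The point has $\rho=1$. For any other square map, let $e$ be the edge between $c_0$ and $c_1$.

If $e$ is a bridge, detach it from the square vertex. This gives a square map $G'$ and a 1-ciliated map $G''$ with cilium $e$. Put $\rho(G)=\rho(G')\rho(G'')$.

Otherwise delete $e$, and smooth its other end if that has become a bivalent black vertex. This gives a square map $G'$. Put

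$$
\rho(G)=\rho(G')\cdot\begin{cases}
1&\text{if $G'$ has one face fewer than $G$},\\
b&\text{if $G'$ has as many faces as $G$},\\
\kappa&\text{if $G'$ has one face more than $G$}.
\end{cases}
$$

Here $\kappa=1$ if $G$ is orientable, $\kappa=b$ if $G'$ is orientable and $G$ is not, and $\kappa=(1+b)/2$ if $G'$ is non-orientable.

For an $n$-ciliated map, $\rho$ is computed after erasing cilia $2,\dots,n$ and smoothing. By induction, $\rho$ is the indicator of orientability at $b=0$, and $\rho\equiv1$ at $b=1$. Our generating series are

$$W_{g,n}(z_1,\dots,z_n)=\sum_{G\ n\text{-ciliated, of genus } g}\rho(G)\,w(G).$$

By Euler's formula, each coefficient of this power series in $t$ is a finite sum.

### 2.2. The curve

The curve is that of [BCEG]. It is $\mathbb P^1$ with coordinate $\zeta$ and

$$
x=Q(\zeta),\qquad y=\zeta+\sum_j\frac{t_j}{Q'(\xi_j)(\zeta-\xi_j)},\qquad
Q=[X(y(\zeta))]_+,\qquad Q(\xi_j)=X(\lambda_j). \tag{1}
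$$

Here $[\cdot]_+$ is the polynomial part at infinity. By the implicit function theorem, these equations determine $Q$ and the $\xi_j$ analytically for small $t$, with $Q=X$ and $\xi_j=\lambda_j$ at $t=0$. Let $\zeta(z)=z+O(t)$ solve $Q(\zeta(z))=X(z)$.

Choose $\varrho>0$ so that the closed discs of radius $2\varrho$ about the distinct points of $X(\mathcal C\cup\lambda)$ are disjoint. For $p\in\mathcal C\cup\lambda$, let $U_p$ be the component containing $p$ of $\{|Q(\zeta)-X(p)|<2\varrho\}$.

### 2.3. The recursion

Start from

$$\omega_{0,1}=y\,dx,\qquad \omega_{0,2}=\frac{d\zeta_1\,d\zeta_2}{(\zeta_1-\zeta_2)^2}.$$

For a set $J$ of variables, write

$$\omega_{g,1+|J|}(\zeta,J)=Y_{g,J}(\zeta)\,dx(\zeta)\prod_{w\in J}dx(w).$$

Call $2g+|J|$ the *level*.

Let $A$ be a subset of a generic fibre of $x$, let $\zeta\in A$, and let $u$ be an indeterminate. The derivative $d/dx$ moves all points of $A$ together and fixes $u$ and $J$. Put $T^A_{0,\emptyset}=0$ and

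$$H^A_{0,\emptyset}(u;\zeta)=h^A(u;\zeta)=\prod_{\zeta'\in A\setminus\{\zeta\}}(u-y(\zeta')).$$

At positive level define

$$
R^A_{g,J}(u;\zeta)=\sideset{}{'}\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}Y_{g_1,J_1}(\zeta)H^A_{g_2,J_2}(u;\zeta)
+b\frac{d}{dx}H^A_{g-\frac12,J}(u;\zeta)+(1+b)H^A_{g-1,J\cup\{w\}}(u;\zeta)\Big|_{w=\zeta}, \tag{2}
$$

$$T^A_{g,J}(\zeta)=-\frac{R^A_{g,J}(y(\zeta);\zeta)}{h^A(y(\zeta);\zeta)}, \tag{3}$$

$$
H^A_{g,J}(u;\zeta)=\frac{R^A_{g,J}(u;\zeta)+Y_{g,J}(\zeta)h^A(u;\zeta)-\sum_{\zeta'\in A}(Y_{g,J}-T^A_{g,J})(\zeta')\,h^A(u;\zeta')}{u-y(\zeta)}. \tag{4}
$$

The prime omits terms with a factor of level zero, and terms of negative genus vanish. By (3), the quotient (4) is a polynomial in $u$. Both $R^A_{g,J}$ and $T^A_{g,J}$ involve only lower levels.

For $(g,|J|)\ne(0,0),(0,1)$, the recursion is

$$
\boxed{\begin{aligned}
Y_{g,J}(\zeta_0)\,Q'(\zeta_0)={}&\sum_{c\in\mathcal C}\oint_{\zeta\in\partial U_c}\frac{T^{A_c}_{g,J}(\zeta)}{\zeta_0-\zeta}\,\frac{dx}{2\pi i}\\
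&+\sum_{p\in\lambda\cup J}\oint_{\zeta'\in\partial U_p}\ \sum_{\substack{\zeta\ne\zeta'\\x(\zeta)=x(\zeta')}}
\frac{T^{\{\zeta,\zeta'\}}_{g,J}(\zeta)+T^{\{\zeta,\zeta'\}}_{g,J}(\zeta')}{\zeta_0-\zeta}\,\frac{dx}{2\pi i}.
\end{aligned}} \tag{5}
$$

Here $A_c$ is the part of the fibre through $\zeta$ that lies in $\overline{U_c}$. It has $1+\operatorname{ord}_cX'$ points. For $p\in J$, $U_p$ is a sufficiently small disc about $p$. The $x$-values of $\zeta_0$ and $J$ are taken distinct and outside the $2\varrho$-discs, and the result is then continued analytically.

If $X'$ has simple zeros, only pairs $A=\{\zeta,\zeta'\}$ occur, and the formulas simplify. Put $K_{0,\emptyset}=y(\zeta')$, and $K_{g,J}=-H^A_{g,J}(u;\zeta)$ at positive level. Then

$$
\begin{aligned}
T_{g,J}(\zeta)&=\frac{\sum' Y_{g_1,J_1}(\zeta)K_{g_2,J_2}+b\,\frac{d}{dx}K_{g-\frac12,J}+(1+b)K_{g-1,J\cup\{\zeta\}}}{y(\zeta)-y(\zeta')},\\
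K_{g,J}&=Y_{g,J}(\zeta')-T_{g,J}(\zeta)-T_{g,J}(\zeta').
\end{aligned} \tag{6}
$$

**Theorem 1.** *Assume (H). There is a polydisc $\mathbb T$ about $t=0$, independent of $b,g,n$, with the following properties.*

1. *For $t\in\mathbb T$, the recursion (2)–(5) is well defined. Each integral is a finite sum of residues, and each $\omega_{g,n}$ is a symmetric rational differential.*
2. *Let the values $x_i=X(z_i)$ be distinct and at distance greater than $\varrho$ from $X(\mathcal C\cup\lambda)$. For all $g\in\frac12\mathbb Z_{\geq 0}$ and $n\geq1$, the series $W_{g,n}$ converges on $\mathbb T$, and*

$$
\frac{\omega_{g,n}(\zeta(z_1),\dots,\zeta(z_n))}{dx_1\cdots dx_n}
=W_{g,n}(z_1,\dots,z_n)+\delta_{g,0}\delta_{n,1}\Big(z_1+\sum_j\frac{t_j}{x_1-X(\lambda_j)}\Big)+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}.
$$

## 3. Tutte's equation

A *functional* is a formal expression

$$F(z)=\sum_{k,m\ge0}\frac{\hbar^k}{m!}\int F_{k,m}(z;a_1,\dots,a_m)\,\mu(da_1)\cdots\mu(da_m),$$

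that is, a family of kernels symmetric in the $a_i$. Products and integrals against $\mu$ are computed formally. The $(k,m)$ term has *degree* $k+m$. We call $F$ *regular* if its kernels are polynomials in the variables and in the $1/X[a,a']$, where $a,a'$ are any two variables, possibly equal.

Let $\delta_w$ be the derivation for which $\delta_wF$ has kernels $\partial_{X(w)}F_{k,m+1}(z;w,a_1,\dots,a_m)$. Write $\delta_zF$ for its value at $w=z$. The *components* of $F$ are

$$F_{g,J}(z)=[\hbar^{2g}]\Big(\prod_{w\in J}\delta_w\Big)F(z)\quad\text{evaluated at }\mu=\sum_jt_j\,\mathrm{Dirac}_{\lambda_j}.$$

Let $W(z)$ be the sum over 1-ciliated maps of their edge and vertex weights times $\rho\,\hbar^{2g}$, with internal labels integrated against $\mu$. It is regular and has no term of degree zero.

A *site* is a corner or a side of an edge. Regard the weight of a map as a function of one variable per site. Grafting a half-edge at a site cuts that site in two; on an edge, it creates a trivalent black vertex.

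**Grafting rule.** *If the two parts receive labels $a,a'$, the weight is replaced by its divided difference at $a,a'$ in the variable of that site.*

For a corner this is the recursive definition of divided differences. For a side of an edge it is the identity

$$\frac1{a-a'}\Big(\frac1{X[a,c]}-\frac1{X[a',c]}\Big)=\frac{-X[a,a',c]}{X[a,c]\,X[a',c]}.$$

Summing over all insertions of a cilium in a face labelled $w$ therefore applies $\partial_{X(w)}$ to the weight. Such insertions preserve $\rho$, so

$$W_{g,J}(z)=W_{g,1+|J|}(z,J). \tag{7}$$

Define an operator on regular functionals by

$$\mathcal DF(z)=(z+W(z))F(z)+b\hbar\,\partial_{X(z)}F(z)+(1+b)\hbar^2\delta_zF(z)+\int\frac{F(z)-F(a)}{X(z)-X(a)}\,\mu(da).$$

The operator $\mathcal D-z$ raises degree.

**Proposition 2.** $X(\mathcal D)1=X(z)$.

*Proof.* For a polynomial $f(u)$, let $Z_f(z)$ be the functional counting square maps with root label $z$, where the square vertex has weight $f[a_0,\dots,a_d]$. Here $a_i$ labels $c_i$, so $a_0=a_d=z$. Clearly $Z_1=1$. We show that $Z_{uf}=\mathcal DZ_f$.

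For $d\geq1$,

$$(uf)[a_0,\dots,a_d]=z\,f[a_0,\dots,a_d]+f[a_1,\dots,a_d].$$

Thus $Z_{uf}-zZ_f$ counts square maps $G$ with $d\ge1$ and square weight $f[a_1,\dots,a_d]$. Decompose them as in the definition of $\rho$. Bridges contribute $WZ_f$.

If $e$ is not a bridge, $G$ is determined bijectively by $G'$, a site of $G'$ for the far end of $e$, and one of two twistings of $e$. There are three cases.

*The site is in the root face and $e$ splits that face.* List the sites of this face in order, and write the weight of $G'$ as $\psi(v_1,\dots,v_m)$ in their variables. The sites before the chosen one acquire the new label $a$. The grafting rule gives the telescoping sum

$$
\frac1{X[a,z]}\sum_{i=1}^m\frac{\psi(a^{\times(i-1)},z^{\times(m-i+1)})-\psi(a^{\times i},z^{\times(m-i)})}{z-a}
=\frac{\psi(z,\dots,z)-\psi(a,\dots,a)}{X(z)-X(a)},
$$

where $a^{\times i}$ denotes $i$ copies of $a$. This is the integral term of $\mathcal D$.

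*The site is in the root face and $e$ has the other twisting.* The face is not split and $g$ increases by $\frac12$. Summing over sites gives $b\hbar\,\partial_{X(z)}Z_f$.

*The site is in another face.* That face merges with the root face and $g$ increases by 1. If $G'$ is orientable, exactly one twisting is orientable. So in every case the two factors $\kappa$ add up to $1+b$. This gives $(1+b)\hbar^2\delta_zZ_f$.

Hence $Z_f=f(\mathcal D)1$. For $f=X$, the maps with $d=0$ contribute $X(z)$, and those with $d=1$ contribute $X'(z)W$. Those with $d\ge2$ are the 1-ciliated maps and contribute $-X'(z)W$. ∎

**Lemma 3.** *The weight of each ciliated map is $O(z_1^{-r})$ as $z_1\to\infty$.*

*Proof.* Suppose the boundary of the first face contains $E$ edges and $B\geq1$ black vertices. In this subgraph, every black vertex has degree at least 2 and the white vertex has degree 1. Hence $E\ge B+1$.

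These edges have weight $O(z_1^{1-r})$, and these black vertices have weight $O(z_1^{r-2})$. The total exponent is at most $(r-2)B-(r-1)(B+1)\le-r$. ∎

## 4. Dunkl operators

Take variables $w_1,\dots,w_M$. Put $x_i=X(w_i)$, and let $s_{ij}$ exchange $w_i$ and $w_j$. Let $\pi_iF$ be $F(w_i)$ evaluated at $\mu=\hbar\sum_j\mathrm{Dirac}_{w_j}$. It is a power series in $\hbar$.

**Lemma 4.** *If the kernels of $F$ are regular along the diagonals and $\pi_1F=0$ for every $M$, then $F=0$. The same holds for functionals with two distinguished variables, evaluated at $w_1,w_2$.*

*Proof.* Set $n_0$ of the variables, including $w_1$, equal to $z$, and set $n_l$ of them equal to $a_l$ for $1\le l\le m$. The coefficient of $\hbar^{k+m}$ is a polynomial in $n_0,\dots,n_m$ vanishing at all positive integers. Its coefficient of $n_1\cdots n_m$ is $F_{k,m}(z;a_1,\dots,a_m)$, which therefore vanishes. The argument for two distinguished variables is identical. ∎

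Put $\phi_i=w_i+\pi_iW$ and

$$D_i=\phi_i+(1+b)\hbar\,\partial_{x_i}+\hbar\sum_{j\ne i}\frac{1}{x_i-x_j}(1-s_{ij}).$$

We have $\partial_{x_i}\pi_iF=\pi_i(\partial_{X(z)}F+\hbar\delta_zF)$ and $s_{ij}\pi_iF=\pi_jF$. The atom $a=w_i$ in the integral term of $\mathcal D$ contributes $\hbar\,\pi_i\partial_{X(z)}F$. Together with Proposition 2, these facts give

$$\pi_i\mathcal D=D_i\pi_i,\qquad (X(D_i)-x_i)1=0. \tag{8}$$

Directly from the definition, for $i\neq j$,

$$s_{ij}D_i=D_js_{ij},\qquad[D_i,x_j]=-\hbar s_{ij},\qquad[D_i,x_i]=(1+b)\hbar+\hbar\sum_{l\ne i}s_{il}. \tag{9}$$

**Proposition 5.** *The operators $D_i$ commute, and every $W_{g,n}$ is symmetric.*

*Proof.* Dunkl's theorem [Du] says that for any constants $\kappa_1,\kappa_2$, the operators

$$\kappa_1\partial_{x_i}+\kappa_2\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$$

commute in the algebra of rational differential operators and permutations. This algebra acts on functions of the $w_i$, so the $D_i-\phi_i$ commute. Also

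$$[D_i-\phi_i,\phi_j]=(1+b)\hbar\,\partial_{x_i}\phi_j+\hbar\,\frac{\phi_j-\phi_i}{x_i-x_j}\,s_{ij}.$$

The last term is symmetric in $i,j$. Hence $[D_i,D_j]$ is multiplication by $(1+b)\hbar(\partial_{x_i}\phi_j-\partial_{x_j}\phi_i)$.

Suppose this series has a nonzero leading term $\hbar^m\theta$. Put $L_i=X(D_i)-x_i$. By (9),

$$[D_i^n,x_j]-[D_j^n,x_i]=-\hbar\sum_{p+q=n-1}[D_i^p,D_j^q]\,s_{ij}=O(\hbar^{m+1}).$$

Since $D_i=w_i+O(\hbar)$, it follows that

$$[L_i,L_j]1=\hbar^mX'(w_i)X'(w_j)\,\theta+O(\hbar^{m+1}).$$

This contradicts $L_i1=L_j1=0$. So the $D_i$ commute.

Consequently $\partial_{x_2}\phi_1=\partial_{x_1}\phi_2$ for $b\ne-1$, and then for all $b$ by polynomiality. Lemma 4 gives $\delta_wW(z)=\delta_zW(w)$. Symmetry follows from (7). ∎

## 5. Local loop equations

Let $\Delta$ be a disc, and let $\Omega$ be a union of components of $X^{-1}(\Delta)$, of total degree $k$ over $\Delta$. For now, $x\in\Delta$ is an independent parameter. Factor

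$$X(u)-x=P(u;x)\,C(u;x)\qquad\text{in }\mathcal O(\Delta)[u],$$

where $P$ is monic of degree $k$ and its roots are the points of $\Omega$ over $x$. Thus

$$C(a;x)=0\iff X(a)=x\ \text{ and }\ a\notin\Omega. \tag{10}$$

Call a functional *$\Omega$-regular* if its kernels are polynomials over $\mathcal O(\Delta)$ in the variables, the $1/X[a,a']$, and the $1/C(a;x)$. The operator $\mathcal D$ preserves this class, and Lemma 4 and (8) apply to it.

The next proposition reduces the equation of order $r$ in Proposition 2 to one of order $k$.

**Proposition 6.** *There are $\Omega$-regular functionals $S_0,\dots,S_k$ independent of $z$, with $S_k=1$, and an $\Omega$-regular functional $\Phi$, such that*

$$\sum_{i=0}^k\mathcal D^iS_i=(X(z)-x)\,\Phi. \tag{11}$$

*Proof.* Let $\mathcal B=\mathcal O(\Delta)[u,1/C(u;x)]$. All tensor and symmetric products below are over $\mathcal O(\Delta)$. The resultant of $P$ and $C$ vanishes nowhere on $\Delta$, so $C$ is invertible modulo $P$. Therefore

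$$\mathcal B=(X(u)-x)\mathcal B\ \oplus\ \bigoplus_{i<k}\mathcal O(\Delta)\,u^i. \tag{12}$$

For $f\in\mathcal B$, the operators $f(D_i)$ and $f(\mathcal D)$ are defined, because $C(D_i;x)$ and $C(\mathcal D;x)$ have invertible leading terms.

*Step 1: integration by parts.* For $F(u_1,\dots,u_M)\in\mathcal B^{\otimes M}$, Proposition 5 lets us form $F(D)=F(D_1,\dots,D_M)$. We have

$$[F(D),x_1]=(1+b)\hbar\,(\partial_{u_1}F)(D)+\hbar\sum_{j\ne1}\Big(\frac{F-s_{1j}F}{u_1-u_j}\Big)(D)\,s_{1j}.$$

Indeed, both sides obey the Leibniz rule in $F$, and they agree on each $u_j$ by (9). Put

$$\check D=(1+b)\hbar\,\partial_{u_1}+\hbar\sum_{j\ne1}\frac{1}{u_1-u_j}(1-s_{1j}).$$

Applying $F(D)$ to $(X(D_1)-x_1)1=0$ gives

$$\big((X(u_1)-x)F-\check DF\big)(D)\,1=(x_1-x)\,F(D)1. \tag{13}$$

*Step 2: division, uniformly in $M$.* Let $\mathcal T=\mathcal B\otimes\operatorname{Sym}(\mathcal B)[\hbar]$. Write $p_f$ for the generator of the symmetric algebra corresponding to $f\in\mathcal B$. Give $\hbar$ and each $p_f$ degree 1, and complete with respect to degree. Map $\mathcal T$ to $\mathcal B^{\otimes M}[[\hbar]]$ by

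$$u\mapsto u_1,\qquad p_f\mapsto\hbar\sum_jf(u_j).$$

For $f\in\mathcal B$, write $f[u,v]=\sum_\nu\alpha_\nu(u)\beta_\nu(v)$ in $\mathcal B\otimes\mathcal B$. Then $\check D$ lifts to $\mathcal T$, independently of $M$, as

$$
\check D\Big(f\prod_lp_{f_l}\Big)=\Big(b\hbar f'+\sum_\nu\alpha_\nu\,p_{\beta_\nu}\Big)\prod_lp_{f_l}
+(1+b)\hbar^2f\sum_lf_l'\prod_{l'\ne l}p_{f_{l'}}.
$$

This lift raises degree by one.

Set $F^{(0)}=1/C$. By (12), we can choose $F^{(d)}$ of degree $d\ge1$ recursively so that $(X(u)-x)F^{(d)}-\check DF^{(d-1)}$ is a polynomial in $u$ of degree less than $k$. For $F=\sum_dF^{(d)}$ we obtain

$$(X(u)-x)F-\check DF=\sum_{i=0}^ku^iE_i,$$

where the $E_i$ do not involve $u$ and $E_k=1$.

*Step 3: return to functionals.* For a functional $S$ independent of $z$, put

$$\mathsf P_fS=\int(f(\mathcal D)S)(a)\,\mu(da).$$

Under $\pi_1$, this operator becomes $\hbar\sum_jf(D_j)$. So the $\mathsf P_f$ commute, by Proposition 5 and Lemma 4. Define a linear map from $\mathcal T$ to $\Omega$-regular functionals by

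$$\Big\langle f\prod_lp_{f_l}\Big\rangle=f(\mathcal D)\prod_l\mathsf P_{f_l}\,1.$$

It does not lower degree, and $\pi_1\langle F\rangle=F(D)1$. Take $S_i=\langle E_i\rangle$ and $\Phi=\langle F\rangle$. Then (13) and Lemma 4 give (11). ∎

Now put

$$\Gamma(x)=\int\frac{\mu(da)}{x-X(a)},\qquad Y(z)=z+W(z)+\Gamma(X(z)).$$

By (7), the components $Y_{g,J}(z)$ are the right-hand sides in Theorem 1(2). **Until Section 6.3, $Y_{g,J}$ denotes these formal series.** We apply (2)–(4) to them, with $x=X(z)$ and with $Y_{0,\emptyset}$ in place of $y$. Statements about rationality, holomorphy and growth are meant coefficientwise in $t$. The values $X(w)$, $w\in J$, are distinct and lie outside $X(\mathcal C\cup\lambda)$.

**Proposition 7.**

(a) *For these series, (2)–(4) are well defined: $H^A_{g,J\cup\{w\}}(u;z)$ is regular at $w=z$.*

(b) *Let $A$ be the set of sheets meeting at $c\in\mathcal C$. The polynomials*

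$$\prod_{z\in A}(u-Y_{0,\emptyset}(z))\qquad\text{and, at positive level,}\qquad\sum_{z\in A}(Y_{g,J}-T^A_{g,J})(z)\,h^A(u;z)$$

*are holomorphic in $x$ at $X(c)$.*

(c) *Let $p\in\lambda\cup J$, and let $q\ne p$ satisfy $X(q)=X(p)$. Let $A=\{z,z'\}$, with $z$ near $q$ and $z'$ near $p$. At every level, $Y_{g,J}(z)-T^A_{g,J}(z)-T^A_{g,J}(z')$ is holomorphic at $z=q$.*

*Proof.* The derivative $\partial_x$ in the parameter commutes with $\mathcal D$. Put $\widehat{\mathcal D}=\mathcal D+b\hbar\,\partial_x$. By the binomial formula, the left side of (11) equals $\sum_i\widehat{\mathcal D}^i\widehat S_i$, where the $\widehat S_i$ are $\Omega$-regular and independent of $z$, and $\widehat S_k=1$. The polynomial

$$\widetilde H(u;z;x)=\sum_{i=1}^k\ \sum_{l+m=i-1}u^l\,\widehat{\mathcal D}^m\widehat S_i$$

is monic of degree $k-1$ and satisfies

$$(u-\widehat{\mathcal D})\widetilde H=\sum_iu^i\widehat S_i-(X(z)-x)\Phi.$$

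For $z\in\Omega$, (10) allows the substitution $x=X(z)$. Put $H(u;z)=\widetilde H(u;z;X(z))$. The chain rule gives

$$\Big(u-Y(z)-b\hbar\,\partial_{X(z)}-(1+b)\hbar^2\delta_z\Big)H(u;z)=\Pi(u;X(z)), \tag{14}$$

where

$$\Pi(u;x)=\sum_iu^i\widehat S_i(x)-\int\frac{\widetilde H(u;a;x)}{x-X(a)}\,\mu(da). \tag{15}$$

The right side of (14) is the same for all $z$ in $A=\Omega\cap X^{-1}(x)$.

Take components at generic $x$. At level zero, the monic polynomial $\Pi_{0,\emptyset}$ has the $k$ roots $Y_{0,\emptyset}(z)$, $z\in A$, which are distinct modulo $t$. Hence

$$\Pi_{0,\emptyset}=\prod_{z\in A}(u-Y_{0,\emptyset}(z)),\qquad H_{0,\emptyset}=h^A.$$

At positive level, (14) reads

$$(u-Y_{0,\emptyset}(z))H_{g,J}(u;z)-Y_{g,J}(z)h^A(u;z)-R_{g,J}(u;z)=\Pi_{g,J}(u;x), \tag{16}$$

with $R_{g,J}$ given by (2), and $\Pi_{g,J}$ of degree less than $k$ in $u$. Evaluate at the $k$ points $u=Y_{0,\emptyset}(z)$ and interpolate:

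$$\Pi_{g,J}=-\sum_{z\in A}(Y_{g,J}-T^A_{g,J})(z)\,h^A(u;z). \tag{17}$$

Substituting this into (16) gives (4). By induction on the level, $H_{g,J}=H^A_{g,J}$.

(a) Every subset $A$ of a regular fibre arises from a small disc $\Delta$. By (10), the kernels of $H(u;z)$ are regular when one of their other variables equals $z$.

(b) Take $\Delta$ small about $X(c)$, avoiding $X(\lambda\cup J)$, and let $\Omega$ be the component containing $c$. By (10), no denominator in the components of (15) vanishes on $\Delta$.

(c) Take $\Delta$ small about $X(p)$, and let $\Omega$ consist of the components containing $p$ and $q$. The only label over $\Delta$ is $p$, and it lies in $\Omega$. So the components of $\widehat S_1$ are holomorphic on $\Delta$. By (15), the coefficient of $u$ in $\Pi$ is $\widehat S_1-\Gamma$. Thus (17), or the formula for $\Pi_{0,\emptyset}$, gives

$$Y_{g,J}(z)-T^A_{g,J}(z)-T^A_{g,J}(z')=-\big(\widehat S_1+z'+W(z')\big)_{g,J}.$$

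The weights of maps are regular at $z'=p$, so the right side is holomorphic. ∎

## 6. Proof of Theorem 1

We have $\deg(Q-X)\le r-2$. Hence the coefficients of $\zeta(z)-z$ are rational, have poles only in $\mathcal C$, and are $O(1/z)$ at infinity. The same holds for the inverse series. This change of variable therefore preserves rationality, holomorphy outside $\mathcal C$, and growth bounds at infinity.

Call the points $q$ of Proposition 7(c) *conjugate points*. By the form of the weights, $W_{g,J}(z)$ has poles only in $\mathcal C$ and at conjugate points.

### 6.1. The disc

Put $\widetilde Y(z)=y(\zeta(z))$. Suppose $Y_{0,\emptyset}\ne\widetilde Y$. In their difference, take a monomial in $t$ of least degree with nonzero coefficient $\epsilon(z)$. This coefficient is rational, and we examine its possible poles.

- At $\lambda_j$, both series become holomorphic after subtracting $t_j/(X(z)-X(\lambda_j))$.
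- At conjugate points, $\widetilde Y$ is holomorphic by (1), and $Y_{0,\emptyset}$ is holomorphic by Proposition 7(c).
- At $c\in\mathcal C$, the product $\prod_{z\in A}(u-\widetilde Y(z))$ is holomorphic in $x$, being symmetric in the roots of $Q-x$ near $c$. Compare it with the product in Proposition 7(b). The chosen coefficient of the difference is $\pm\sum_{z\in A}\epsilon(z)\prod_{z'\ne z}(u-z')$. Setting $u=z$ shows that $\epsilon X'$ is holomorphic at $c$.
- At infinity, (1) gives $X(\widetilde Y)-X(z)=O(1/z)$, so $\widetilde Y-z=O(z^{-r})$. Lemma 3 gives the same bound for $Y_{0,\emptyset}-z$.

So $\epsilon X'$ is entire and vanishes at infinity, a contradiction. Therefore $Y_{0,\emptyset}=y$.

### 6.2. The recursion for formal series

Use $\zeta$ as the first variable, keeping the $x$-values of $J$ fixed. Substitute $x=Q(\zeta)$ and $u=y(\zeta)$ in Proposition 7(b). At positive level, this shows that $(Y_{g,J}-T^{A_c}_{g,J})(\zeta)\,h^{A_c}(y(\zeta);\zeta)$ is holomorphic at $c$. Now

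$$\frac{Q'(\zeta)}{h^{A_c}(y(\zeta);\zeta)}=\frac{Q'(\zeta)}{\prod_{\zeta'}(\zeta-\zeta')}\cdot\frac1{\prod_{\zeta'}y[\zeta,\zeta']},$$

with products over $A_c\setminus\{\zeta\}$. Both factors are holomorphic near $(\zeta,t)=(c,0)$. For the first, use Weierstrass preparation. The second is symmetric in the $\zeta'$, and $y[\zeta,\zeta']=1$ at $t=0$. Hence

$$(Y_{g,J}-T^{A_c}_{g,J})\,Q'\quad\text{is holomorphic at }c. \tag{18}$$

For $(g,J)=(0,\{w\})$, formulas (2) and (3) give $T=0$. By (18) and Proposition 7(c), $Y_{0,\{w\}}Q'$ has no pole in $\mathcal C$ or at conjugate points. Moreover, $Y_{0,\{w\}}-(x-X(w))^{-2}$ is holomorphic at $w$, and $Y_{0,\{w\}}=O(\zeta^{-r})$.

The function $\omega_{0,2}/(dx\,dx)$ has the same properties. Their difference, multiplied by $Q'$, is entire and vanishes at infinity. So the two agree.

In all remaining cases $Y_{g,J}=W_{g,J}$. By Lemma 3, the rational function $Y_{g,J}Q'$ vanishes at infinity, so

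$$Y_{g,J}(\zeta_0)Q'(\zeta_0)=\sum_s\operatorname*{Res}_{\zeta=s}\frac{Y_{g,J}(\zeta)\,dx}{\zeta_0-\zeta},$$

where $s$ runs over $\mathcal C$ and the conjugate points. At $c\in\mathcal C$, (18) lets us replace $Y_{g,J}$ by $T^{A_c}_{g,J}$. At a conjugate point, Proposition 7(c) lets us replace it by $T_{g,J}(\zeta)+T_{g,J}(\zeta')$. This proves (5) coefficientwise in $t$.

### 6.3. Convergence and rationality

Let $\mathcal V_t$ consist of the critical values of $Q$, the values $X(\lambda_j)$, and the values of $x$ over which two distinct points have the same $y$. We have

$$y[\zeta,\zeta']=1-\sum_j\frac{t_j}{Q'(\xi_j)(\zeta-\xi_j)(\zeta'-\xi_j)}.$$

Choose $\mathbb T$ so small that this is nonzero whenever $x(\zeta)$ and $x(\zeta')$ are at distance at least $\varrho$ from $X(\lambda)$. Require also that the critical values of $Q$ lie within $\varrho$ of those of $X$. Then $\mathcal V_t$ lies in the $\varrho$-discs about $X(\mathcal C\cup\lambda)$. Being algebraic and bounded, it is finite.

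Consider functions of $t$, of finitely many points of the curve, and possibly of a tuple of distinct points in one further fibre. Call such a function *tame* if both of the following hold.

- It is holomorphic when $t\in\mathbb T$ and its $x$-values are distinct and outside the closed $\varrho$-discs, with poles of bounded order where two such values coincide.
- For fixed $t$, it is a polynomial in the points, the $1/(x_i-x_j)$, and the $1/(x_i-v)$ with $v\in\mathcal V_t$.

The functions $y$, $1/Q'$ and $1/(y(\zeta)-y(\zeta'))$, for distinct $\zeta,\zeta'$ in one fibre, are tame. Indeed, they are regular on the corresponding unramified covers of $\mathbb C\setminus\mathcal V_t$. The function $1/(\zeta_1-\zeta_2)=Q[\zeta_1,\zeta_2]/(x_1-x_2)$ is also tame. Tameness is preserved by sums, products, $d/dx$, and extraction of a Laurent coefficient as one point approaches another.

We prove by induction on the level that (2)–(5) define tame functions whose Taylor series in $t$, at fixed $x$-values, are the formal series studied above. This has been checked for $\omega_{0,1}$ and $\omega_{0,2}$.

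The function $H^A_{g-1,J\cup\{w\}}$ in (2) has lower level. Its polar coefficients at $w=\zeta$ are holomorphic in $t$, and their Taylor series vanish by Proposition 7(a). They therefore vanish. So the substitution $w=\zeta$ is legitimate, and $R^A_{g,J}$ and $T^A_{g,J}$ are tame with the required Taylor series.

For fixed $t$, the integrals in (5) are finite sums of residues over $\mathcal V_t$ and $x(J)$. A residue over $v\in\mathcal V_t$ has the polynomial form required for tameness, by Laurent expansion. For $p\in J$, the sum over $\zeta$ is symmetric in the roots of $Q-x(\zeta')$ other than $\zeta'$. It can thus be expressed in $\zeta'$ alone, and its residue at $\zeta'=p$ is tame.

The remaining holomorphy condition follows by shrinking the other contours towards radius $\varrho$. Hence $Y_{g,J}$ is tame. It has the required Taylor series by Section 6.2, and (4) gives the same conclusions for $H^A_{g,J}$. This completes the induction.

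We have proved rationality, convergence and part (2). Symmetry follows from Proposition 5 by analytic continuation. ∎

## 7. The orientable case and examples

**Corollary 8** (the main theorem of [BCEG]). *Let $b=0$. Suppose that $X'$ has simple zeros, that $X'(\lambda_j)\ne0$, and that the $X(\lambda_j)$ are distinct. Then the $W_{g,n}$ are computed by the Eynard–Orantin recursion on (1).*

*Proof.* First assume (H), and suppose that $K=Y(\zeta')$ at lower levels. The numerator in (6) is then

$$\sum\nolimits'Y_{g_1,J_1}(\zeta)Y_{g_2,J_2}(\zeta')+Y_{g-1,J\cup\{\zeta\}}(\zeta'),$$

which is symmetric in $\zeta,\zeta'$. Hence $T(\zeta)+T(\zeta')=0$, and $K=Y(\zeta')$ at the current level too.

So the second line of (5) vanishes. In the first line, symmetrising replaces $d\zeta_0/(\zeta_0-\zeta)$ by $\frac12\int_{\zeta'}^{\zeta}\omega_{0,2}(\zeta_0,\cdot)$. By induction, the only pole in $U_c$ is the zero of $Q'$. This is the Eynard–Orantin formula.

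The Taylor coefficients of both sides are continuous in $\lambda$, which removes the condition that the $X(\lambda_j)$ be non-critical values. ∎

The normalisation of [BCEG] is obtained by setting $t_j=\alpha^{-(r+1)}$ and multiplying $W_{g,n}$ by $\alpha^{-(r+1)(2g-2+n)}$.

**Examples.** Take $t=0$, so that $x=X(z)$ and $y=z$. The first step of the recursion gives

$$\omega_{\frac12,1}=-\frac b2\,d\log X'(z).$$

This is the weight of the single map consisting of a cilium attached to a twisted loop. The next step gives

$$
\omega_{\frac12,2}=b\,d_1d_2\left[\frac1{(z_1-z_2)(X(z_1)-X(z_2))}
+\frac12\partial_{z_1}\frac1{X'(z_1)(z_1-z_2)}
+\frac12\partial_{z_2}\frac1{X'(z_2)(z_2-z_1)}\right].
$$

This differential is regular on the diagonal and has poles at all other points of the fibre. The second line of (5) is therefore necessary when $b\neq0$.

Finally, for $X=z^r$,

$$\omega_{1,1}=-\frac{r^2-1}{24r}\,\big(1+b+(2r+1)b^2\big)\,\frac{dz}{z^{r+2}}.$$

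At $b=0$ this is the value in [BCEG] that encodes the $r$-spin intersection number $\langle\tau_{1,0}\rangle_1=(r-1)/24$.

## References

- [ABDKS1] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *A universal formula for the $x-y$ swap in topological recursion*, arXiv:2212.00320.
- [ABDKS2] The same authors, *Degenerate and irregular topological recursion*, arXiv:2408.02608.
- [BBCKS] G. Borot, V. Bouchard, N. K. Chidambaram, R. Kramer, S. Shadrin, *Taking limits in topological recursion*, arXiv:2309.01654.
- [BCEG] R. Belliard, S. Charbonnier, B. Eynard, E. Garcia-Failde, *Topological recursion for generalised Kontsevich graphs and r-spin intersection numbers*, arXiv:2105.08035.
- [BE] V. Bouchard, B. Eynard, *Reconstructing WKB from topological recursion*, J. Éc. polytech. Math. 4 (2017).
- [BEMP] M. Bergère, B. Eynard, O. Marchal, A. Prats-Ferrer, *Loop equations and topological recursion for the arbitrary-$\beta$ two-matrix model*, arXiv:1106.0332.
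- [CCGG] S. Charbonnier, N. K. Chidambaram, E. Garcia-Failde, A. Giacchetto, *Shifted Witten classes and topological recursion*, arXiv:2203.16523.
- [CD] G. Chapuy, M. Dołęga, *Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions*, Adv. Math. 409 (2022).
- [CDO] N. K. Chidambaram, M. Dołęga, K. Osuga, *$\mathfrak b$-Hurwitz numbers from refined topological recursion*, arXiv:2412.17502.
- [CE] L. Chekhov, B. Eynard, *Matrix eigenvalue model: Feynman graph technique for all genera*, JHEP 12 (2006) 026.
- [CEO] L. Chekhov, B. Eynard, N. Orantin, *Free energy topological expansion for the 2-matrix model*, JHEP 12 (2006) 053.
- [CGGO] N. K. Chidambaram, E. Garcia-Failde, A. Giacchetto, K. Osuga, *Refined lattice point counting on the moduli space of Klein surfaces*, arXiv:2605.09526.
- [Du] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989).
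- [EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007).
- [FO] V. Fantini, K. Osuga, *Quantum modularity in refined topological recursion*, arXiv:2609.23864.
- [GJYZ] S. Guo, C. Ji, C. Yang, Q. Zhang, *Generalized Kontsevich model, topological recursion, and $r$-spin theory*, arXiv:2605.02643.
- [KO] O. Kidwai, K. Osuga, *Quantum curves from refined topological recursion: the genus 0 case*, arXiv:2204.12431.
- [LC] M. La Croix, *The combinatorics of the Jack parameter and the genus series for topological maps*, PhD thesis, University of Waterloo, 2009.
- [MOP] A. Mironov, A. Oreshina, A. Popolitov, *Two $\beta$-ensemble realization of $\beta$-deformed WLZZ models*, arXiv:2403.05965.
- [NS] M. Nazarov, E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, SIGMA 9 (2013).
- [Os] K. Osuga, *Refined topological recursion revisited: properties and conjectures*, arXiv:2305.02494.
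- [SV] A. Sergeev, A. Veselov, *Dunkl operators at infinity and Calogero–Moser systems*, Int. Math. Res. Not. (2015).
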